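\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cycles}{\mathcal{C}}
\newcommand{\paths}{\mathcal{P}}
\newcommand{\listpaths}{\ensuremath{\mathtt{list}}}
\newcommand{\up}{\mathit{up}}

\begin{document}

\title{Optimal Listing of Cycles and st-Paths Without Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\centerline{\bf Abstract}
\medskip
Ferreira, Grossi, Marino, Pisanti, Rizzi and Sacomoto showed in 2012
that the simple cycles, or the simple $st$-paths, of a connected
undirected graph with $m$ edges can be listed in $O(m+L)$ time, where
$L$ is their total length. Most of their proof is spent on maintaining
a dynamic DFS tree, called the certificate. We prove the same bounds
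with an algorithm that starts afresh in every recursive call. After
the known reduction from cycles to paths, there are three steps.
\begin{enumerate}
\item Branch on all the edges at the source at once. A single static
  block tree yields every subproblem, each in time linear in its own
  size.
\item Begin each call by suppressing the vertices of degree two. The
  number of remaining edges is at most three times the number of
  paths.
\item Use total path length as a potential. A call on $k$ edges takes
  $O(k)$ time and lowers the potential by at least $k/3$, so the
  graphs of all the calls together have at most $3L$ edges.
\end{enumerate}
\end{small}

\section{Introduction}
\label{sec:introduction}

An algorithm that lists the simple cycles of a graph has to read the
graph and write the cycles down. For undirected graphs, Ferreira et
al.~\cite{Ferreira12} proved that time proportional to these two tasks
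is enough, and likewise for the simple paths between two given
vertices. The conference version of their work is~\cite{Birmele13}.
This paper gives a short proof of their result.

\textbf{Our results.}
Let $G$ be a connected undirected graph with $n$ vertices and $m$
edges, let $\cycles(G)$ be its set of cycles, and let
$\paths_{s,t}(G)$ be its set of $st$-paths. We list these sets
deterministically in time
\[
  O\Bigl(m+\sum_{c\in\cycles(G)}|c|\Bigr)
  \qquad\text{and}\qquad
  O\Bigl(m+\sum_{\pi\in\paths_{s,t}(G)}|\pi|\Bigr),
\]
respectively, where $|\cdot|$ counts edges. We assume only textbook
facts on biconnected components.

The proof in~\cite{Ferreira12} carries a DFS tree, with lowpoints and
sorted lists of back edges, through edge deletions, vertex deletions,
changes of root and rollbacks. The updates follow a prescribed order
and are amortized over ``spines'' of a binary recursion tree, and part
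of their cost is then moved to other spines. None of this is needed
here. Each call receives a fresh copy of its graph, spends linear time
on it, and generates its children in any order. The running time
follows by summing one inequality (Lemma~\ref{lem:drop}).

\textbf{History of the problem.}
The backtracking algorithms of Johnson~\cite{Johnson75} and of Read
and Tarjan~\cite{Read75} list $\eta$ cycles in $O((\eta+1)(m+n))$
time. The optimal bound for undirected graphs comes
from~\cite{Ferreira12,Birmele13} and is presented again in the
theses~\cite{FerreiraThesis,SacomotoThesis}. We know of no different
proof of it.

\textit{Ideas taken from the original proof.}
We keep from~\cite{Ferreira12} the reduction from cycles to paths, the
restriction to a string of biconnected components, the compaction of
degree-two vertices, and a lower bound on the number of paths by the
cyclomatic number. That paper also observes, while updating its
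certificate, that all the branches leaving a vertex see the same block
tree. We prove everything that we use. Our contribution is to show
that the output pays for copying and compacting each subproblem in
full, which makes the certificate unnecessary.

\textit{Related amortization arguments.}
Shrinking an instance until it has many solutions for its size is the
trimming idea of Uno~\cite{Uno98}; see also his push-out
method~\cite{Uno15}. Kurita and Wasa~\cite{Kurita21} suppress
degree-two vertices to list Eulerian trails. For directed spanning
trees, Gawrychowski and Knapik~\cite{Gawrychowski26} extract
subproblems in time proportional to their size and charge the merging
of parallel edges to later output. Our accounting is similar in
spirit.

\textbf{Hard graphs for plain recomputation.}
Suppose that we extend a path edge by edge, and after each extension
scan the remaining graph to discard what has become useless. This can
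fail in two ways. First, let $s$ and $t$ be joined by $k$ paths of
length two. The output has size $2k$, but the $k$ edges at $s$ cause
scans of total cost $\Theta(k^2)$. Second, take a path
$s=v_1,\dots,v_k$, join $v_1,\dots,v_{k-1}$ to $t$ by edges, and join
$v_k$ to $t$ by a chain of $k^2$ edges. The output has size
$\Theta(k^2)$, but the chain is scanned $\Omega(k)$ times. Sharing one
scan among siblings cures the first example, and compaction cures the
second. We show that these two remedies suffice for every graph.

\section{Overview and Main Ideas}
\label{sec:overview}

\subsection*{Preliminaries}

As in~\cite{Ferreira12}, the input $G$ is simple and connected;
otherwise one first finds its components in $O(n+m)$ time. The graphs
built by the algorithm may have parallel edges but have no loops.
Paths and cycles are always simple, and paths that use different
parallel edges are different. We write $n(H)$ and $m(H)$ for the
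numbers of vertices and edges of a graph $H$.

\begin{problem}[Listing st-Paths]
\label{prob:paths}
For vertices $s\neq t$ of $G$, write out each member of
$\paths_{s,t}(G)$ exactly once.
\end{problem}

\begin{problem}[Listing Cycles]
\label{prob:cycles}
Write out each member of $\cycles(G)$ exactly once.
\end{problem}

A graph is \emph{biconnected} if it is connected, has an edge, and has
no articulation point. A \emph{block} is a maximal biconnected
subgraph; in particular, a bridge is a block. We use the following
standard facts about a connected loopless multigraph $K$.
See~\cite[Chapter~5]{Bondy08} for the first two and~\cite{Hopcroft73}
for the third.
\begin{itemize}
\item[(B1)] The blocks partition the edges of $K$, and each cycle lies
  in one block. Joining every vertex of $K$ to the blocks that contain
  it gives a tree, which we call the \emph{block tree}.
\item[(B2)] If $K$ is biconnected, any two distinct edges lie on a
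  common cycle. Two parallel edges count as a cycle.
\item[(B3)] The blocks, and hence the block tree, can be computed in
  $O(1+m(K))$ time.
\end{itemize}

\subsection{Reduction to {\boldmath$st$}-paths}

We start with the reduction of~\cite[Section~2.1]{Ferreira12}.

\begin{lemma}
\label{lem:reduction}
If Problem~\ref{prob:paths} can be solved in
$O(m+\sum_{\pi\in\paths_{s,t}(G)}|\pi|)$ time, then
Problem~\ref{prob:cycles} can be solved in
$O(m+\sum_{c\in\cycles(G)}|c|)$ time.
\end{lemma}
\begin{proof}
Put the blocks of $G$ in a pool, omitting bridges. While the pool is
nonempty, remove a graph $B$ from it and pick an edge $b=(s,t)$ of
$B$. List the $st$-paths of the connected graph $B-b$, closing each
into a cycle with $b$. Then add the blocks of $B-b$ to the pool, again
omitting bridges.

By (B1), the graphs in the pool are edge-disjoint, and their cycles
are exactly the cycles not yet listed. A round that lists cycles of
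total length $\ell$ takes $O(m(B)+\ell)$ time. By (B2) these cycles
cover all the edges of $B$, so $m(B)\le\ell$. Filling the initial pool
takes $O(m)$ time.
\end{proof}

\subsection{Decomposition into biconnected components}

Fix the target $t$. For a connected graph $K$ containing $v$ and $t$,
let
\[
  K_v=\text{the union of all the $vt$-paths of $K$}.
\]
The only $tt$-path is the one with no edges, so $K_t$ is the single
vertex $t$. Call a graph a \emph{$vt$-string} if it is the union of
its $vt$-paths. Thus $K_v$ is a $vt$-string with the same $vt$-paths
as $K$. The next lemma identifies it with the bead string
of~\cite{Ferreira12}.

\begin{lemma}
\label{lem:string}
The blocks of $K_v$ are the blocks of $K$ on the path from $v$ to $t$
in the block tree of $K$.
\end{lemma}
\begin{proof}
Assume $v\ne t$, and let the tree path be
$v=x_0,B_1,x_1,\dots,B_k,x_k=t$. It suffices to show that
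$K_v=B_1\cup\dots\cup B_k$.

Cut any $vt$-path of $K$ into maximal pieces whose edges lie in one
block. The endpoints and blocks of the pieces form a walk from $v$ to
$t$ in the block tree. This walk never immediately reverses a step, so
it is the tree path. Hence $K_v\subseteq B_1\cup\dots\cup B_k$.

Conversely, by (B1) the blocks $B_i$ are vertex-disjoint, except that
$B_i$ and $B_{i+1}$ share $x_i$. So any choice of an
$x_{i-1}x_i$-path in each $B_i$ gives a $vt$-path. Every edge $f$ of
$B_i$ occurs in some choice: add a new edge $(x_{i-1},x_i)$ to $B_i$,
and apply (B2) to this edge and $f$.
\end{proof}

Once the block tree is rooted at $t$, we can therefore copy out any
$K_v$ in $O(1+m(K_v))$ time by walking from $v$ to the root.

\subsection{Partition scheme}

We partition the paths of a string according to their first edge.

\begin{lemma}
\label{lem:partition}
Let $H$ be a $ut$-string with $u\neq t$, let $e_i=(u,v_i)$,
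$1\le i\le d$, be its edges at $u$, and let $K=H-u$.
\begin{enumerate}
\item[(a)] $K$ is connected, and each block of $K$ is a block of some
  $K_{v_i}$.
\item[(b)] The $ut$-paths of $H$ that start with $e_i$ are exactly the
  paths $e_i\cdot\rho$, where $\rho$ is a $v_it$-path of $K_{v_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $ut$-path of $H$ is the same thing as an edge $e_i$ followed by a
$v_it$-path of $K$. As $H$ is a string, these $v_it$-paths cover every
vertex and edge of $K$. So $K$ is connected and is the union of the
$K_{v_i}$. Now (a) follows from Lemma~\ref{lem:string}, and (b) from
the definition of $K_{v_i}$.
\end{proof}

\subsection{Introducing compaction}
\label{sec:compaction}

Let $H$ be a $ut$-string and let $w\notin\{u,t\}$ have degree two,
with edges $(x,w)$ and $(w,y)$. Some $ut$-path passes through $w$, and
every such path uses both edges; in particular $x\ne y$. To
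\emph{suppress} $w$, replace it and its two edges by a new edge
$(x,y)$ that remembers them, keeping any edges already joining $x$
and~$y$. The result is a loopless $ut$-string with one edge fewer, and
the remaining vertices keep their degrees. Its $ut$-paths correspond
bijectively to those of $H$: the paths through $w$ become one edge
shorter, and the others are unchanged.

To \emph{compact} $H$, suppress all such vertices in turn. Every
remaining vertex other than $u$ and $t$ is interior to a path and does
not have degree two, so it has degree at least three. To
\emph{expand} a path, replace new edges by the pairs they remember
until only edges of $G$ are left.

Algorithm~\ref{alg:list} is the whole procedure. Its arguments are the
prefix $\pi_s$ chosen so far, the last vertex $u$ of that prefix, and
a $ut$-string $H$. The initial call is $\listpaths(\varepsilon,s,G_s)$,
where $\varepsilon$ is the empty prefix.

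\begin{algorithm}[H]
\caption{\label{alg:list} $\listpaths(\pi_s,\,u,\,H)$}
\begin{algorithmic}[1]
\STATE \textbf{if} $u=t$ \textbf{then} output the expansion of $\pi_s$
       and return
\STATE compact $H$, obtaining $H'$
\STATE compute the block tree of $K:=H'-u$, rooted at $t$
\STATE \textbf{for each} edge $e=(u,v)$ of $H'$ \textbf{do}
       $\listpaths(\pi_s\cdot e,\,v,\,K_v)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:correct}
The initial call outputs the $st$-paths of $G$, each exactly once.
\end{lemma}
\begin{proof}
We claim that $\listpaths(\pi_s,u,H)$ outputs the expansion of
$\pi_s\cdot\rho$ once for each $ut$-path $\rho$ of $H$, and nothing
else. This is clear if $u=t$. Otherwise, the bijection between the
$ut$-paths of $H$ and $H'$ preserves expansions, and the claim follows
by induction on $n(H)$ from Lemma~\ref{lem:partition}(b) applied to
$H'$. Finally, $G_s$ and $G$ have the same $st$-paths.
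\end{proof}

\subsection{Recursion tree and cost amortization}

The leaves of the recursion tree are the calls with $u=t$; the other
calls are \emph{internal}. The \emph{potential} of a $ut$-string $H$
is
\[
  L(H)=\sum_{\rho\in\paths_{u,t}(H)}|\rho|.
\]
Here $|\rho|$ counts edges of $H$, so an edge created by suppression
counts as one. The potential appears only in the analysis. The next
two lemmas are proved in Sections~\ref{sec:amortization}
and~\ref{sec:implementation}, respectively.

\begin{lemma}
\label{lem:drop}
If an internal call receives $H$ and its children receive
$H_1,\dots,H_d$, then
\[
  m(H)\;\le\;3\Bigl(L(H)-\sum_{i=1}^d L(H_i)\Bigr).
\]
\end{lemma}

\begin{lemma}
\label{lem:cost}
After $O(m)$ preprocessing, an internal call on $H$ costs $O(m(H))$
time, and a leaf that outputs $\pi$ costs $O(|\pi|)$ time. The cost of
a call includes building its arguments and excludes the costs of its
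descendants.
\end{lemma}

\begin{theorem}
\label{thm:paths}
Algorithm~\ref{alg:list} lists the $st$-paths of $G$ in
$O(m+\sum_{\pi\in\paths_{s,t}(G)}|\pi|)$ time.
\end{theorem}
\begin{proof}
Sum Lemma~\ref{lem:drop} over the internal calls. The right-hand side
telescopes, and the leaves have potential zero. Hence
\[
  \sum_{\text{internal calls}} m(H)\;\le\;3L(G_s)
  \;=\;3\sum_{\pi\in\paths_{s,t}(G)}|\pi|.
\]
Lemmas~\ref{lem:correct} and~\ref{lem:cost} complete the proof.
\end{proof}

Lemma~\ref{lem:reduction} transfers the bound to cycles.

\begin{theorem}
\label{thm:cycles}
The cycles of $G$ can be listed in $O(m+\sum_{c\in\cycles(G)}|c|)$
time.
\end{theorem}

\section{Amortization strategy}
\label{sec:amortization}

Write $p(H)$ for the number of $ut$-paths of a $ut$-string $H$. For a
connected graph $K$, let $\mu(K)=m(K)-n(K)+1\ge0$ be its cyclomatic
number. If $K$ has $b$ blocks $B$, counting the edges of its block
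tree gives $\sum_B n(B)=n(K)+b-1$. Since $\sum_B m(B)=m(K)$, we get
\begin{equation}
\label{eq:additive}
  \mu(K)=\sum_B\mu(B).
\end{equation}

\begin{lemma}
\label{lem:count}
Every $ut$-string $H$ satisfies $p(H)\ge\mu(H)+1$.
\end{lemma}
\begin{proof}
Use induction on $n(H)$. If $u=t$, both sides equal $1$. Otherwise, in
the notation of Lemma~\ref{lem:partition},
\[
  p(H)=\sum_{i=1}^d p(K_{v_i})
  \;\ge\; d+\sum_{i=1}^d\mu(K_{v_i})
  \;\ge\; d+\mu(K)
  \;=\;\mu(H)+1.
\]
The four steps use, in order: Lemma~\ref{lem:partition}(b); the
induction hypothesis; Lemma~\ref{lem:partition}(a)
with~\eqref{eq:additive}; and the fact that $K$ has $d$ edges and one
vertex fewer than $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drop}]
Suppose that the call suppresses $q$ vertices, and that the resulting
graph $H'$ has $n'$ vertices, $m'$ edges and $p$ paths from $u$ to
$t$. Each suppression shortens at least one path. Branching then
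removes the first edge of each of the $p$ paths, by
Lemma~\ref{lem:partition}(b). Therefore
\begin{equation}
\label{eq:drop}
  L(H)-\sum_{i=1}^d L(H_i)\;\ge\;q+p.
\end{equation}
All the vertices of $H'$ other than $u$ and $t$ have degree at least
three, so $3(n'-2)\le 2m'$. By Lemma~\ref{lem:count},
\[
  p\;\ge\;m'-(n'-2)\;\ge\;m'/3.
\]
Thus $m(H)=q+m'\le3(q+p)$, and~\eqref{eq:drop} gives the claim.
\end{proof}

\section{Implementation}
\label{sec:implementation}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
A graph is passed as a list of pointers to edge records. A record
stores its two endpoints and, if it was created by a suppression,
pointers to the two records it replaces. The prefix $\pi_s$ is a
global stack of such pointers. Preprocessing computes $G_s$, using
(B3) and Lemma~\ref{lem:string}, and clears one scratch array indexed
by the vertices of $G$.

An internal call scans its list and uses the scratch array to number
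the vertices of $H$ consecutively. It builds doubly linked adjacency
lists, and clears the array entries that it used. A suppression now
takes constant time. One pass over the vertices compacts $H$, because
suppressions do not change the other degrees. The rooted block tree of
$K$ comes from (B3). Since $H$ is connected and has an edge, all of
this takes $O(m(H))$ time.

To build the argument $K_v$ of a child, follow parent pointers from
$v$ to $t$ and copy the edge lists of the blocks on the way
(Lemma~\ref{lem:string}). Every block has an edge, so this takes
$O(1+m(K_v))$ time, which is part of the child's cost.

At a leaf, each record on the stack is the root of a full binary tree
whose leaves are edges of $G$. Traverse these trees in stack order,
always visiting first the part incident to the vertex reached so far.
This writes the edges of $\pi$ in order. The trees have $|\pi|$ leaves
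in all, so it takes $O(|\pi|)$ time.
\end{proof}

\appendix

\section{Linear space}

Theorems~\ref{thm:paths} and~\ref{thm:cycles}, like their counterparts
in~\cite{Ferreira12}, concern time only, and their proofs do not use
this appendix. The recursion has depth at most $n$, so the
implementation above takes $O(nm)$ space. We can do better by lending
edges to a child and recomputing when it returns. Recomputation after
a recursive call also saves space in~\cite{Gawrychowski26}.

\begin{lemma}
Both time bounds can be attained with $O(m)$ working space.
\end{lemma}
\begin{proof}
We make every call hand back the edge list it received, in some order.
Store each block as its edge list and its parent vertex, and store the
parent block of each vertex $x\neq t$ in a global array entry
$\up[x]$. After line~3, a call keeps only its edges at $u$ and a
doubly linked list of its blocks.

To recurse on $K_v$, remove its blocks from this list and give their
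concatenated edge lists to the child. When the child returns,
recompute the block tree of $K_v$ rooted at $t$, reinsert its blocks,
and rewrite $\up[x]$ for its vertices $x\ne t$. By
Lemma~\ref{lem:string}, this tree is a subtree of the block tree of
$K$ containing the root, so the parents are the same as before. The
child and its descendants write $\up[x]$ only for $x$ in $K_v$. Thus
the whole block tree of $K$ is restored in $O(1+m(K_v))$ time. After
its last child, the call gathers the edges of $H'$ and splits up the
records that it created, which it recognizes by a depth stamp. This
recovers $H$ in $O(m(H))$ time, so Lemma~\ref{lem:cost} still holds.

At any moment the records form a forest of full binary trees with at
most $m$ leaves, and each root is held by just one active call. Each
stored block contains such a root. Beyond this, a waiting call needs
$O(1)$ words and the running call needs $O(m)$. The total is $O(m)$.
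The pool of Lemma~\ref{lem:reduction} consists of edge-disjoint
graphs, so it also takes $O(m)$ space.
\end{proof}

\end{document}
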